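\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}

\title{Random walks in a random environment on a strip with long jumps: Sinai scaling and the absence of a sub-linear phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-reversible random walks in a random environment on a strip, with jumps of unbounded length $r$ whose rates are bounded random multiples of a fixed kernel. If the kernel decays at least as fast as $\exp(-br^a)$ with $a>1/2$, we prove that non-degenerate recurrent walks obey Sinai's law, with the Kesten--Golosov limit distribution. The threshold $1/2$ cannot be lowered. If the decay is a stretched exponential with $1/2<a<1$, we prove by a renormalization argument that the transient walks have non-zero velocity. Thus the Sinai point survives the long jumps, while the sub-linear phase around it disappears.
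\end{abstract}

\section{Introduction}

The random walk in a random environment (RWRE) is one of the simplest models in which quenched disorder changes the laws of transport. For nearest-neighbour jumps on the integers, its phases have been known for decades. The recurrent walk is localized at a distance of order $(\ln t)^2$ \cite{sinai}, with a limit distribution found by Kesten and Golosov \cite{kg}. A weak bias makes the walk transient, but the displacement grows only as $t^\mu$ with $\mu<1$, and a stronger bias is needed for ballistic motion \cite{sk}. The slow regimes are also described by the strong disorder renormalization group (SDRG) \cite{dmf}.

On a strip, or with jumps beyond nearest neighbours, detailed balance is lost and no energy landscape is given in advance. By decimating whole layers, Juh\'asz argued that Sinai scaling and the sub-linear phase both persist \cite{juhasz}. Bolthausen and Goldsheid found the recurrence criterion \cite{bg0} and proved Sinai scaling, using a potential built from products of random matrices \cite{bg}. The limit laws of the sub-linear phase were obtained by Dolgopyat and Goldsheid \cite{dg}. All these works need bounded jumps. For unbounded jumps, Andjel proved a zero--one law under exponential tails \cite{andjel}. Comets and Popov proved ballistic motion under a uniform transience condition that excludes traps, and raised the problem of weakening it \cite{cp}. For the random transverse-field Ising chain with couplings $\exp(-br^a)$, an SDRG calculation predicts that the short-range critical behaviour persists for $a>1/2$ and changes for $a<1/2$ \cite{juhasz2}.

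The aim of this paper is to determine rigorously the phases of the RWRE on a strip down to this threshold. There is no finite transfer matrix, so we define the potential through stationary measures of finite segments. Their representation by spanning trees bounds the fluctuations over a length $\ell$ by $\sqrt\ell$, for any strength of disorder. Since $\sqrt\ell\ll\ell^a$, the strip can be cut at a cost of order one, and this leads to Sinai's law. Away from the recurrent point the long jumps matter more, because they let the walker leave traps. We shall show that each step of a block renormalization then steepens the tail of the trap depths, so that the exponent $\mu$ is effectively infinite.

Section \ref{secform} defines the model and states the result. Section \ref{secrg} introduces the tools and then treats the recurrent and the transient case. The role of the assumptions is discussed in Section \ref{secdisc}.

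\section{Formulation of the problem}
\label{secform}

Let $S=\mathbb Z\times\{1,\dots,m\}$. For $x=(n,i)$ we write $\bar x=n$ for its layer, and we put $|x-y|=|\bar x-\bar y|$. The site $(n,1)$ is denoted simply by $n$, and an interval of integers also stands for the union of its layers. The walker $X_t$ starts at $0$ and jumps from $x$ to $y\ne x$ with rate $w(x,y)$. Its generator is $\LL$. The rates out of layer $n$, recorded relative to that layer, form a random element $\omega_n$, and the $\omega_n$ are independent and identically distributed. We use $\PP,\EE$ for the environment and $P_x,E_x$ for the walk in a fixed environment. Limit statements on $X_t$ refer to the joint law.

We assume that there is a non-random kernel $J$, invariant under shifts along the strip and positive on nearest-neighbour pairs, such that
\begin{equation}
K^{-1}J\le w\le KJ,\qquad J(x,y)\le Ke^{-b|x-y|^a},\qquad \tfrac12<a<1,
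\label{upper}
\end{equation}
for some $K,b>0$. This includes all faster decays, in particular jumps between adjacent layers only. For the result on the velocity we also require
\begin{equation}
J(x,y)\ge K^{-1}e^{-b_1|x-y|^a}\qquad(x\neq y)
\label{lower}
\end{equation}
for some $b_1>0$.

As for bounded jumps, special environments such as driftless ones must be set aside. We assume that there are $v_0>0$, a bounded non-random function $\chi$ and a choice of sign for which $f(x)=\pm\bar x+\chi(x)$ satisfies
\begin{equation}
\PP(\LL f\ge v_0\ \text{on layer }n)>0\qquad\text{for every }n.
\label{nondeg}
\end{equation}
This holds as soon as one periodic environment built from the support of $\omega_0$ has non-zero velocity. Indeed, one takes for $\chi$ the periodic function that makes $\LL f$ constant in that environment, and uses the continuity of $\LL f$ in the rates. For period one, this is the non-degeneracy condition of Ref.~\cite{bg}. For $m=1$, (\ref{nondeg}) fails only if the walk is a martingale.

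\begin{theorem}
Under (\ref{upper}) and (\ref{nondeg}), exactly one of the following holds.

(i) The walk is almost surely recurrent. There are a constant $\sigma>0$ and functions $x_t$ of the environment such that $(\bar X_t-x_t)/(\ln t)^2\to0$ in probability, and $\sigma^2\bar X_t/(\ln t)^2$ converges in distribution to the law with density
\begin{equation}
\frac2\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\,e^{-(2j+1)^2\pi^2|s|/8}.
\label{kesten}
\end{equation}

(ii) Either $\bar X_t\to+\infty$ almost surely, or $\bar X_t\to-\infty$ almost surely.

If (\ref{lower}) also holds, then in case (ii) $\bar X_t/t$ converges almost surely to a constant $v\neq0$. Moreover, the mean total time $G(0,0)$ spent at the origin satisfies, for some $\eta,c,C>0$ and all $t\ge1$,
\begin{equation}
\PP(G(0,0)>t)\le C\exp[-c(\ln t)^{1+\eta}].
\label{tail}
\end{equation}
\end{theorem}

In particular, reflection-symmetric distributions of the rates belong to case (i).

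Below, $c$ and $C$ are positive constants that depend only on the distribution of the rates. By (\ref{upper}), total jump rates are at most $C$, nearest-neighbour rates are at least $c$, and jumps of length at least $d$ have total rate at most $Ce^{-bd^a/2}$. We fix $\gamma$ with $1/2<\gamma<\min(a,2/3)$, and put
\[
\beta=b/12,\qquad \lambda_L=\beta L^{a-1}.
\]

\section{Decimation and coarse-graining}
\label{secrg}

Consider a finite Markov chain and a set $A$ accessible from every site. Let $Z(A)$ be the sum, over spanning forests directed towards the root set $A$, of the products of their rates. For $x\notin A$ put
\[
r(x,A)=\sum_uw(x,u)P_u(\text{hit $A$ before $x$}).
\]
Then $1/r(x,A)$ is the mean time spent at $x$ before $A$ is hit, and $r(x,y)$ is the effective rate from $x$ to $y$ when all other sites have been decimated. The tree formulas \cite{trees} state that
\begin{equation}
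r(x,A)=\frac{Z(A)}{Z(A\cup x)},\qquad \pi(x)\propto Z(x),
\label{tree}
\end{equation}
where $\pi$ is the stationary measure of an irreducible chain. They also state that the probability of entering $A$ at $y$, starting from $x$, is the fraction of $Z(A)$ due to forests that lead from $x$ to $y$.

By (\ref{tree}), $\cp(x,y):=\pi(x)r(x,y)$ is symmetric. Its inverse is proportional to the mean commute time between $x$ and $y$, so it obeys the triangle inequality. Hence, for any nearest-neighbour path from $x$ to $y$ that is present in the chain,
\begin{equation}
1/\cp(x,y)\le C\sum_{u\in{\rm path}}1/\pi(u).
\label{series}
\end{equation}

For an interval $I$, the \emph{chain on $I$} is obtained by suppressing the jumps that leave $I$. Its stationary measure is $\pi_I$. The \emph{box} of radius $\ell$ around $x$ is $\{y:|y-x|<\ell\}$. For the walker started at $x$, let $p^\pm_\ell(x)$ be the probabilities of leaving this box to the right and to the left, and let $g_\ell(x)$ be the mean time spent at $x$ before leaving it. Moving $x$ within its layer changes $\pi_I(x)$, $p^\pm_\ell(x)$ and $g_\ell(x)$ by bounded factors only.

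\begin{lemma}\label{lconc}
Let $F$ be one of $\ln[\pi_I(x)/\pi_I(y)]$, $\ln p^\pm_\ell(x)$, $\ln g_\ell(x)$. Changing one layer changes $F$ by at most $C$. If $F$ depends on $k$ independent layers, then
\[
\PP(|F-\EE F|>s)\le2e^{-cs^2/k}.
\]
\end{lemma}

\begin{proof}
Represent the two sides of a box by two absorbing sites. In every case $e^F$ is then a ratio of sums over forests. A forest uses at most one rate out of each site, so a change of one layer alters its weight by a factor between $K^{-2m}$ and $K^{2m}$. The last claim is McDiarmid's inequality \cite{mcd}.
\end{proof}

\begin{lemma}\label{ladd}
In a finite irreducible chain, increasing $w(z,z')$ by $\epsilon$ multiplies each $Z(A)$ by a factor between $1$ and $1+\epsilon/r(z,z')$, where $r$ refers to the chain before the increase.
\end{lemma}

\begin{proof}
Nothing changes if $z\in A$. Otherwise $Z(A)=Z(A\cup z)\,r(z,A)$, and the first factor is unchanged. The second increases by $\epsilon h$, where $h=P_{z'}(\text{hit $A$ before $z$})$. An excursion from $z$ may visit $z'$ and then reach $A$, so $r(z,A)\ge r(z,z')h$.
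\end{proof}

We call the environment \emph{biased to the right} if
\begin{equation}
\EE\ln p^-_\ell(0)<-2\ell^\gamma
\label{bias}
\end{equation}
for infinitely many $\ell$, and biased to the left if this holds for $p^+_\ell$. Otherwise it is \emph{critical}. We shall show that critical environments satisfy (i) and biased ones satisfy (ii).

\subsection{Recurrent case}

Throughout this subsection the environment is critical. We first show that the walker can cover a distance $d$ at a logarithmic cost $d^\gamma$.

Call the box of radius $\ell$ around $x$ \emph{passable to the right} if, with probability at least $e^{-4\ell^\gamma}$, the walker started at $x$ leaves it at a site $y$ with $\ell\le\bar y-\bar x\le3\ell/2$. Passability to the left is defined symmetrically.

\begin{lemma}\label{lbox}
A box of radius $\ell$ is passable in both directions with probability at least $1-C\exp(-c\ell^{2\gamma-1})$.
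\end{lemma}

\begin{proof}
In every environment,
\begin{equation}
\min_{|n|\le\ell}g_\ell(n)\le C\ell.
\label{ming}
\end{equation}
To see this, note that excursions from $n$ which leave its box start at rate $1/g_\ell(n)$, while direct jumps to $n+1$ have rate at least $c$. So the walker leaves the box before reaching $n+1$ with probability at most $1/(cg_\ell(n))$. Suppose that $g_\ell(n)\ge4\ell/c$ for all $|n|\le\ell$. Then, with probability at least $3/4$, the walker visits $1,2,\dots,\ell$ in turn while staying in layers above $-\ell$. This gives $p^+_\ell(0)\ge3/4$. In the same way $p^-_\ell(0)\ge3/4$, which is impossible.

By (\ref{ming}), Lemma \ref{lconc} and a union bound, $\EE\ln g_\ell(0)\le C\sqrt{\ell\ln\ell}$. The mean exit time from a box of radius $\ell$ is at most the sum of $g_{2\ell}(y)$ over its sites. Use Lemma \ref{lconc} again, together with criticality. Outside an event of the stated probability, the mean exit time is at most $C\ell e^{\ell^\gamma}$ and $p^\pm_\ell(x)\ge e^{-3\ell^\gamma}$. A jump longer than $\ell/2$ then occurs up to the exit with probability at most $C\ell e^{\ell^\gamma-c\ell^a}\ll e^{-3\ell^\gamma}$.
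\end{proof}

\begin{lemma}\label{lcross}
Let $x\neq y$, $d=|x-y|$ and $R\ge1$. Suppose that all boxes of radius at least $R$ between the layers of $x$ and $y$ are passable towards $y$. Then, with probability at least $\exp[-C(R+d^\gamma)]$, the walker goes from $x$ to $y$ without returning to $x$ and without leaving the interval spanned by their layers. This remains true after deleting any transitions that do not have both ends in that interval.
\end{lemma}

\begin{proof}
Take $R$ to be an integer and $\bar x\le\bar y$. If $d\le4R$, use a nearest-neighbour path. Otherwise begin with $2R$ nearest-neighbour steps. At a position $u$ with $s=\min(|u-x|,|u-y|)\ge2R$, pass to the right through the box of radius $\lfloor s/2\rfloor$ around $u$. This advances the walker by between $s/3$ and $3s/4$. When $|u-y|<2R$, finish by nearest-neighbour steps.

The distance from $x$ grows geometrically up to the midpoint, and afterwards the distance to $y$ shrinks geometrically. Thus the $\gamma$th powers of the radii always sum to at most $Cd^\gamma$, which gives the bound. Deleting unused transitions only increases the probability of each of these paths.
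\end{proof}

Let $R_n$ be the smallest $R\ge1$ such that, for every $\ell\ge R$, all boxes of radius $\ell$ centred within distance $\ell^2$ of layer $n$ are passable in both directions. The $R_n$ are stationary, and by Lemma \ref{lbox} they have stretched exponential tails. If $x$ and $y$ lie within distance $d$ of layer $n$, Lemma \ref{lcross} applies with $R=\max(R_n,\sqrt d)$. It gives
\begin{equation}
r(x,y)\ge\exp[-C(R_n+d^\gamma)]
\label{rlow}
\end{equation}
in the chain on any interval containing $x$ and $y$.

Next, we define the potential of an interval by
\[
V[n_1,n_2]=\ln\frac{\pi_I(n_1)}{\pi_I(n_2)},\qquad I=[n_1,n_2].
\]
It depends only on the layers of $I$. To \emph{cut} a chain at $n$ means to delete all transitions between layers $\le n$ and layers $>n$, except the two that join the sites $n$ and $n+1$. In the cut chain, the stationary measure on each piece is proportional to that of the piece alone, and $\pi(n)w(n,n+1)=\pi(n+1)w(n+1,n)$.

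\begin{lemma}\label{lcut}
Undoing a cut at $n$ multiplies each $Z(A)$ by a factor between $1$ and $\exp(CR_n^5)$. Consequently, for $n_1\le n<n_2$ and any interval $\Lambda\supset[n_1,n_2]$,
\begin{align}
V[n_1,n_2]&=V[n_1,n]+V[n+1,n_2]+O(R_n^5),\label{add}\\
\ln[\pi_\Lambda(n_1)/\pi_\Lambda(n_2)]&=V[n_1,n_2]+O(R_{n_1-1}^5+R_{n_2}^5).\label{loc}
\end{align}
\end{lemma}

\begin{proof}
Restore the transitions one at a time. There are at most $2m^2d$ of length $d$. For such a transition $(z,z')$, join the paths of Lemma \ref{lcross} on the two sides through the retained edge. This shows that (\ref{rlow}) holds for $r(z,z')$ in every intermediate chain. By Lemma \ref{ladd}, the logarithm of the total factor is at most
\[
\sum_{d\ge1}2m^2d\,\ln\!\left(1+Ce^{CR_n+Cd^\gamma-bd^a}\right).
\]
Since $a>\gamma>1/2$, the terms with $d\ge CR_n^2$ have a bounded sum. In the other terms the logarithm is at most $CR_n$. This gives $CR_n^5$. Eqs.~(\ref{add}) and (\ref{loc}) follow from (\ref{tree}), with one and two cuts respectively.
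\end{proof}

\begin{lemma}\label{ldonsker}
Let $\mu_k$ and $s_k$ be the mean and the standard deviation of $V[1,k]$. There is $\sigma\ge0$ such that
\begin{equation}
|\mu_k|\le C,\qquad|s_k-\sigma\sqrt k|\le C.
\label{moments}
\end{equation}
For fixed $M$, let $\Lambda=[-MN,MN]$ and $U(n)=\ln[\pi_\Lambda(0)/\pi_\Lambda(n)]$. As $N\to\infty$, the process $U(\lfloor sN\rfloor)/\sqrt N$, $|s|\le M$, converges in distribution, for the uniform norm, to $\sigma$ times a standard two-sided Brownian motion.
\end{lemma}

\begin{proof}
The two potentials on the right of (\ref{add}) are independent, and the error is bounded in $L^2$. Hence
\[
\mu_{k+l}=\mu_k+\mu_l+O(1),\qquad s_{k+l}=(s_k^2+s_l^2)^{1/2}+O(1).
\]
By (\ref{rlow}) and the symmetry of $\cp$, we have $|V[1,k]|\le C(R_1+k^\gamma)$. Thus $\mu_k=o(k)$, and repeated doubling of $k$ gives $|\mu_k|\le C$.

Lemma \ref{lconc} gives $s_k\le C\sqrt k$, so $s_k^2$ is additive up to errors $O(\sqrt{k+l})$. By the de Bruijn--Erd\H os extension of the subadditive lemma \cite{dbe}, $s_k^2/k$ has a limit $\sigma^2$. Iterating $|s_{2k}-\sqrt2s_k|\le C$ proves (\ref{moments}).

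Now divide $\Lambda$ into blocks of length $k=\lfloor N^{3/4}\rfloor$. With probability tending to one, all relevant $R_n$ are at most $N^{1/100}$. By Lemma \ref{lcut}, the values of $U$ at the block ends then agree with partial sums of independent copies of $V[1,k]-\mu_k$, up to $O(N^{1/4+1/20})$. Inside a block, (\ref{rlow}) bounds the oscillation of $U$ by $CN^{3\gamma/4}=o(\sqrt N)$. The summands have variance $\sigma^2k+O(\sqrt k)$ and, by Lemma \ref{lconc}, fourth moment at most $Ck^2$. The invariance principle for triangular arrays completes the proof.
\end{proof}

To show that $\sigma>0$, we implant a stretch of drifting layers. Its length is tuned so that its effect on the potential exceeds the fluctuations, but is too small for long jumps to bypass it. The last step of the proof is a variance bound of the kind used in Ref.~\cite{wa}.

\begin{lemma}\label{lsigma}
Condition (\ref{nondeg}) implies $\sigma>0$.
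\end{lemma}

\begin{proof}
Suppose that $\sigma=0$. By (\ref{moments}), all the $V[n_1,n_2]$ are then uniformly bounded in $L^2$. By reflection we may take the plus sign in (\ref{nondeg}).

Fix $\gamma<\gamma'<a$, let $D$ be large and put $I=[-D,D]$. For $0\le k\le D/2$, form $\omega^k$ from $\omega$ by resampling the layers $1,\dots,k$, each conditionally on the event in (\ref{nondeg}). A superscript $k$ refers to $\omega^k$, while the $R_n$ refer to $\omega$. We work on the event that $R_n\le D^{1/20}$ for $|n|\le D+1$, whose probability tends to one.

\emph{(a) Motion to the right is cheap.} For a box of radius $\ell$ inside $[1,k]$, with centre $x$ and exit time $\tau$, Dynkin's formula gives
\[
E_xf(X_\tau)-f(x)\ge v_0E_x\tau.
\]
Jumps longer than $\ell/2$ contribute at most $Ce^{-c\ell^a}E_x\tau$ to the left side. For large $\ell$ it follows that $E_x\tau\le C\ell$, so such jumps have probability $o(1)$. As the left side is nonnegative, the walker exits to the right by a shorter jump with probability at least $1/3$. Thus all large boxes in $[1,k]$ are passable to the right.

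Applying Lemma \ref{lcross} separately in $[-D,0]$, $[1,k]$ and $[k+1,D]$, we get $\pi^k_I(y)\ge e^{-CD^\gamma}\pi^k_I(x)$ whenever $\bar x\le\bar y$. The oscillation $O_k=\max\ln\pi^k_I-\min\ln\pi^k_I$ therefore satisfies
\begin{equation}
|O_k+V^k[-D,D]|\le CD^\gamma.
\label{osc}
\end{equation}

\emph{(b) For $k=\lfloor D/2\rfloor$ we have $O_k\ge cD^a$.} Let $\phi=\min\{1,e^{-\lambda_k(f-k/4)}\}$, and let $\LL_I$ be the generator of the chain on $I$ in $\omega^k$. Jumps longer than $k/8$ contribute $O(e^{-ck^a})$ to $\LL_I\phi$. Where $f\le k/4$ we have $\LL_I\phi\le0$. Where $f\ge k/2$ we have $\LL_I\phi\le Ce^{-ck^a}$, since shorter jumps end at sites with $\phi\le Ce^{-ck^a}$. In between, we expand the exponential, using $\lambda_kd\le\beta d^a$ for $d\le k$, and find
\[
\LL_I\phi\le\left[-\lambda_k(v_0-o(1))+C\lambda_k^2\right]\phi+Ce^{-ck^a}.
\]
Hence $\LL_I\phi\le Ce^{-ck^a}$ everywhere, and $\LL_I\phi\le-c\lambda_k$ at a site $x_0$ where $f$ just exceeds $k/4$. Since $\sum_x\pi^k_I(x)\LL_I\phi(x)=0$, the stationary probability of $x_0$ is at most $e^{-ck^a}$. The largest stationary probability is at least $c/D$, and (b) follows.

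\emph{(c) Choice of $k$.} By Lemma \ref{lconc}, $\EE V^k[-D,D]$ changes by at most $C$ when $k$ increases by one. It is $O(1)$ for $k=0$. For $k=\lfloor D/2\rfloor$ it is at most $-cD^a$, by (b), (\ref{osc}) and concentration. We can therefore fix $k$ so that it equals $-D^{\gamma'}+O(1)$. With probability tending to one,
\begin{equation}
V^k[-D,D]=-(1+o(1))D^{\gamma'},\qquad O_k\le2D^{\gamma'}.
\label{tuned}
\end{equation}

\emph{(d) The effect is visible in any larger interval.} Let $n_1<-D$ and $n_2>D$. In $\omega^k$, cut the chain on $[n_1,n_2]$ at $-D-1$ and at $D$. First restore the transitions of length at most $D/4$. The paths used for them in Lemma \ref{lcut} avoid $[1,k]$, so each $Z(A)$ grows by a factor at most $\Theta=\exp(CD^{1/4})$.

Now let $(z,z')$ be a deleted transition of length $d>D/4$. By (\ref{rlow}) outside $I$ and (\ref{tuned}) inside it, the logarithm of the stationary measure of the doubly cut chain oscillates by at most $Cd^{\gamma'}$ between $z$ and $z'$. By (\ref{series}), that chain has effective rate $r_0(z,z')\ge e^{-Cd^{\gamma'}}$. So the sum of $w/r_0$ over all these transitions is at most $e^{-cD^a}$.

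Restore them one at a time. As long as no $Z(A)$ has grown by more than $2\Theta$, (\ref{tree}) gives $r\ge r_0/(2\Theta)$. By Lemma \ref{ladd}, their accumulated factor is then at most $\exp(2\Theta e^{-cD^a})<2$, so the bound $2\Theta$ is never exceeded. We conclude that
\[
V^k[n_1,n_2]=V[n_1,-D-1]+V^k[-D,D]+V[D+1,n_2]+O(D^{1/4}).
\]
The two outer terms are bounded in $L^2$. For a sufficiently large fixed $D$, it follows that $V^k[n_1,n_2]\le-D^{\gamma'}/2$ with probability at least $3/4$, for all $n_1,n_2$.

\emph{(e) Contradiction.} The event $\mathcal E=\{V[1,N]\le-D^{\gamma'}/2\}$ has probability at most $1/4$ for every $N$. Place $h$ disjoint blocks of length $k$ in $[1,N]$, at distance greater than $D$ from its ends. Let $\mathcal A_j$ be the event that block $j$ satisfies the translate of the conditioning that defines $\omega^k$. These events are independent and have the same probability $p>0$. By (d), $\PP(\mathcal E\mid\mathcal A_j)\ge3/4$. Therefore
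\[
hp/2\le\operatorname{Cov}\Big(1_{\mathcal E},\sum_j1_{\mathcal A_j}\Big)\le\sqrt{hp},
\]
which fails when $N$ is large enough to allow $h>4/p$.
\end{proof}

We can now prove (i), by adapting Sinai's valley argument \cite{sinai}. Put $\Gamma=\ln t$, $N=\Gamma^2/\sigma^2$ and $\Lambda=[-MN,MN]$. Normalize $\pi=\pi_\Lambda$ so that $\pi(n)=e^{-U(n)}$. By Lemma \ref{ldonsker} and Skorokhod's representation, we may assume along any sequence $t\to\infty$ that $U(\lfloor sN\rfloor)/\Gamma$ converges uniformly on $[-M,M]$ to a standard Brownian motion $W(s)$.

Decompose $W$ into alternately rising and falling slopes of height greater than one \cite{np}. Let $s_-<0<s_+$ be the consecutive maxima that enclose the origin, and let $s_0$ be the minimum between them. The density of $s_0$ is (\ref{kesten}) \cite{kg}. For large $M$, we have $-M<s_-<s_+<M$ with probability close to one. By symmetry, assume $s_0\ge0$. Almost surely, for each $\epsilon>0$ there is $\delta>0$ with the following properties:
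\begin{itemize}
\item $W(s_\pm)\ge W(s_0)+1+\delta$, and $W(s_-)\ge\max_{[0,s_0]}W+\delta$;
\item for $s\in[s_-,s_+]$, the maximum of $W$ between $s$ and $s_0$ is at most $W(s)+1-\delta$;
\item for such $s$ with $|s-s_0|\ge\epsilon$, $W(s)\ge W(s_0)+\delta$.
\end{itemize}

Let $n_-,n_0,n_+$ be the sites corresponding to $s_-,s_0,s_+$, and let $I=[n_-,n_+]$. Let $\Phi_\pm$ be the sum of $\pi(x)w(x,y)$ over $x\in I$ and $y\in S$ on the right, respectively left, of $I$. Put $\rho=\Gamma^{1/\gamma}$, so that $\rho=o(N)$ and $\rho^a\gg\Gamma$. The potential varies by $o(\Gamma)$ over distances up to $\rho$, and by $O(\Gamma)$ over all of $\Lambda$. Together with (\ref{series}), this gives
\begin{equation}
\Phi_\pm\le e^{-U(n_\pm)+o(\Gamma)},\qquad
\cp(x,y)\ge\exp\Big[-\max_{n\ {\rm between}\ \bar x,\bar y}U(n)-o(\Gamma)\Big],
\label{flux}
\end{equation}
where $\cp$ refers to the chain on $\Lambda$. Also, with probability tending to one, no jump longer than $\rho$ occurs before time $t$.

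Let $G^\circ(x,y)$ be the mean time spent at $y$, starting from $x$, before hitting $n_0$ or leaving $I$. It is at most the corresponding time for the chain on $\Lambda$ stopped at $n_0$. The latter is at most $1/r(y,n_0)$. It is also at most $\pi(y)/[\pi(x)r(x,n_0)]$, because $\pi(y)/\pi(x)$ is the mean time at $y$ per unit time at $x$. Thus
\begin{equation}
G^\circ(x,y)\le\frac{\pi(y)}{\max\{\cp(x,n_0),\cp(y,n_0)\}}.
\label{green}
\end{equation}
Three estimates follow from (\ref{flux}) and (\ref{green}).
\begin{itemize}
\item The mean time until the walker hits $n_0$ or leaves $I$ is at most $t^{1-\delta+o(1)}$.
\item The probability of leaving $I$ on the left before hitting $n_0$ is at most $\Phi_-/\cp(0,n_0)\le t^{-\delta+o(1)}$.
\item To leave on the right without a jump longer than $\rho$, the walker must visit some $x\in[n_0,n_0+\rho]$. From there, the probability of doing so before hitting $n_0$ is at most $\Phi_+/\cp(x,n_0)\le t^{-1-\delta+o(1)}$.
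\end{itemize}
Hence, with probability tending to one, the walker hits $n_0$ before time $t$ and before leaving $I$.

The restriction of $\pi$ to $I$ is excessive for the walk killed on leaving $I$. For all $s$, therefore,
\[
P_{n_0}(X_s=y,\ \text{no exit by time }s)\le\pi(y)/\pi(n_0).
\]
From $n_0$, the probability of an exit within time $t$ is thus at most $t(\Phi_-+\Phi_+)/\pi(n_0)\le t^{-\delta+o(1)}$. The probability of being at a site of $I$ farther than $2\epsilon N$ from $n_0$, without having left $I$, is also at most $t^{-\delta+o(1)}$, uniformly in time. By the strong Markov property, $(\bar X_t-n_0)/N\to0$ in probability. Letting $M\to\infty$ proves the limit statements in (i), with $x_t$ a median of $\bar X_t$ in the given environment.

For recurrence, take instead $I=\Lambda=[-N,N]$. The mean time at $y$ before exit is at most $G(0,0)\pi(y)$, so $1\le G(0,0)(\Phi_-+\Phi_+)$. Since $\sigma>0$, the event $U(\pm N)\ge2\sqrt N$ has probability bounded away from zero. The flux bound in (\ref{flux}) then gives $\liminf_N\PP(G(0,0)\ge e^{\sqrt N})>0$, so $\PP(G(0,0)=\infty)>0$. Recurrence is a shift-invariant event and therefore has probability one.

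\subsection{Transient phase}

Now let the environment be biased, say to the right. We first pass from one scale to a larger one, in the spirit of Sznitman's effective criterion \cite{sznitman}. Put $q=\lceil3/(1-a)\rceil$.

\begin{lemma}\label{lseed}
Let $\ell$ be large and $L=\ell^q$. Let $I$ have at most $2L$ layers, and suppose that $p^-_\ell(x)\le e^{-\ell^\gamma}$ for all $x\in I$. Start the walker at $x\in I$.

(a) With probability at least $e^{-C\ell}$, it leaves $I$ on the right without returning to $x$.

(b) For $\min I-1\le n\le\bar x$, it reaches a layer $\le n$ before being to the right of $I$ with probability at most $\exp[1-\lambda_L(\bar x-n)]$.
\end{lemma}

\begin{proof}
Observe the walker at its successive exits from boxes of radius $\ell$, each centred at the preceding observed position. For (a), first make $\ell$ nearest-neighbour steps to the right. With probability at least $1-2Le^{-\ell^\gamma}$, all subsequent exits are to the right until $I$ is left.

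For (b), let $\zeta$ be the maximum of $-2L$ and the observed displacement in one step. Nearest-neighbour paths show that the mean duration of a step is at most $e^{C\ell}$. Since $2a>1$, the probability of $\zeta\le-d$ is at most $e^{-bd^a/3}$ for $d\ge\ell^2$. Moreover, $\lambda_L\ell^2\le1$, and $\lambda_Ld\le bd^a/6$ for $d\le2L$. For a step starting in $I$ we obtain
\[
Ee^{-\lambda_L\zeta}\le e^{-\lambda_L\ell}+e^{1-\ell^\gamma}+\sum_{d\ge\ell^2}e^{-bd^a/6}\le1,
\]
because $\lambda_L\ell$ decays only as a power of $\ell$. If the walker reaches a layer $\le n$, some observed position lies in a layer $\le n+\ell$. Optional stopping of the supermartingale $\exp(-\lambda_L\sum\zeta)$ gives (b).
\end{proof}

If $\ell$ satisfies (\ref{bias}), then by Lemma \ref{lconc} the hypothesis of Lemma \ref{lseed} fails with probability at most $CL\exp(-c\ell^{2\gamma-1})$. Part (b) and concentration give
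\[
\EE\ln p^-_L(0)\le-\beta L^a+C\sqrt L,
\]
so $L$ also satisfies (\ref{bias}). Hence (\ref{bias}) holds along a sequence $\ell_{j+1}=\ell_j^q$.

By the Borel--Cantelli lemma, almost surely $p^-_{\ell_j}(x)\le e^{-\ell_j^\gamma}$ for all large $j$ and all $|\bar x|\le2\ell_{j+1}$. Fix a large $j$. Observe the walker with boxes of radius $\ell_j$ until it reaches layer $2\ell_{j+1}$ or beyond, and afterwards with radius $\ell_i$ whenever $2\ell_i\le\bar x<2\ell_{i+1}$. All exits are to the right with probability at least $1-\sum_{i\ge j}2\ell_{i+1}e^{-\ell_i^\gamma}$, and then $\bar X_t\to\infty$. Letting $j\to\infty$ proves (ii).

From now on we also assume (\ref{lower}). We introduce a variable that measures the depth of the traps in an interval and can be renormalized.

Let $I$ have $L$ layers. Let $G_I(x,y)$ be the mean time at $y$ before leaving $I$, and let $p^\pm_I(x)$ be the exit probabilities. Define
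\[
T_I(y)=\max_{u\in I}\frac{G_I(u,y)}{p^+_I(u)},\qquad H_I(x,y)=G_I(x,y)+p^-_I(x)T_I(y).
\]
Then $\max_xH_I(x,y)=T_I(y)$. Suppose that after each exit on the left, the walker is either stopped or put back at an arbitrary site of $I$. By induction on the number of returns, the mean time at $y$ before an exit on the right is at most $H_I(x,y)$. Equality holds if the walker is always put back at a site attaining the maximum in $T_I(y)$.

With $\kappa=\beta/5$, put
\[
Y(I)=\max_{x,y\in I}\left[\ln H_I(x,y)+\lambda_L(\bar x-\bar y)_+\right],\qquad
\Delta(I)=(Y(I)-\kappa L^a)_+.
\]
These variables depend only on the layers of $I$. By (\ref{lower}), every site of $I$ has an exit to the right of rate at least $ce^{-b_1L^a}$, so $T_I\le Ce^{b_1L^a}$. For large $L$, therefore,
\begin{equation}
0\le\Delta(I)\le b_2L^a,\qquad b_2=b_1+2\beta.
\label{capdepth}
\end{equation}
Fix an integer $k$ with $k^a\ge10$ and $k^{1-a}\ge2$. The renormalization step is the following inequality.

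\begin{lemma}\label{lrg}
If $L$ is large and $I$ consists of consecutive blocks $I_1,\dots,I_k$ of $L$ layers each, then
\begin{equation}
\Delta(I)\le\Big(\sum_{j=1}^k\Delta(I_j)-\beta L^a\Big)_+.
\label{rg}
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,y\in I$ and consider the restarted walk that attains $H_I(x,y)$. Let $h(z)$ be its mean time at $z$, and let $e_j$ be the last layer of $I_j$.

A \emph{sojourn} of block $j$ is a maximal period spent in layers $\le e_j$. It begins either at time zero or with a jump from a site $z'$ with $\bar z'>e_j$. Suppose that it begins at $u$, which may lie to the left of $I_j$ or of $I$. By the property of $H$ just stated, it contributes at most $\exp[Y(I_j)-\lambda_L(\bar u-\bar z)_+]$ to $h(z)$ for $z\in I_j$. Hence
\begin{equation}
h(z)\le e^{Y(I_j)}\Big[e^{-\lambda_L(\bar x-\bar z)_+}
+\sum_{z'\in I,\ \bar z'>e_j}h(z')\sum_{\bar u\le e_j}w(z',u)e^{-\lambda_L(\bar u-\bar z)_+}\Big].
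\label{sojourn}
\end{equation}
The function
\[
\psi(s)=\lambda_{kL}\min(s,kL)+\tfrac12\lambda_L\min(s,L)
\]
is nondecreasing and subadditive. It satisfies $\psi(s)\le\lambda_Ls$, since $\lambda_{kL}\le\lambda_L/2$, and also $\psi(s)\le bs^a/2$. By (\ref{upper}), the sum over $u$ in (\ref{sojourn}) is thus at most $Ce^{-\psi(\bar z'-\bar z)}$.

Iterating (\ref{sojourn}), we bound $h(y)$ by a sum over sequences $y=z_1,\dots,z_n$ in blocks $j_1<\dots<j_n$. With $d_i=\bar z_{i+1}-\bar z_i$, such a sequence contributes at most
\[
C^{n-1}\exp\Big[\sum_{i=1}^nY(I_{j_i})-\lambda_{kL}(\bar x-\bar y)_+-\tfrac12\lambda_L\sum_{i=1}^{n-1}\min(d_i,L)\Big].
\]
A whole block lies between $z_i$ and $z_{i+2}$, so the last sum is at least $(n-2)L/2$. This gains $(n-2)\beta L^a/4$ in the exponent. There are at most $(mkL)^{n-1}$ sequences of length $n\le k$. Since $\kappa<\beta/4$, the polynomial factors are absorbed for large $L$, and
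\[
Y(I)\le\beta L^a+\sum_{j=1}^k(Y(I_j)-\kappa L^a)_+.
\]
Subtracting $\kappa(kL)^a\ge2\beta L^a$ gives (\ref{rg}).
\end{proof}

We now follow the flow of the distribution of $\Delta$. For an interval of $L$ layers, let $\mathcal M_L(\theta)=\EE[e^{\theta\Delta};\Delta>0]$. If $\mathcal M_L(\theta)\le1/k$, then (\ref{rg}) and the independence of the blocks give
\begin{equation}
\mathcal M_{kL}(\theta)\le e^{-\theta\beta L^a}(1+1/k)^k\le e^{1-\theta\beta L^a}.
\label{flow}
\end{equation}
The bound (\ref{capdepth}) lets us trade this small factor for a larger $\theta$. With $\delta=\beta/(2b_2k^a)$ and $Q=2(1+\ln k)/\beta$,
\begin{equation}
\mathcal M_{kL}((1+\delta)\theta)\le e^{1-\theta\beta L^a/2}\le1/k\qquad\text{if }\theta L^a\ge Q.
\label{improve}
\end{equation}

To start the iteration, take $L_0=\ell^q$ with a large $\ell$ satisfying (\ref{bias}). Under the hypothesis of Lemma \ref{lseed}, part (a) gives $G_I(y,y)\le T_I(y)\le e^{C\ell}$. Part (b) bounds both $p^-_I(x)$ and the probability of hitting $y$ before exit by $\exp[1-\lambda_{L_0}(\bar x-\bar y)_+]$. Hence $Y(I)\le C\ell\le\kappa L_0^a$. Thus $\PP(\Delta>0)$ can be made arbitrarily small by the choice of $\ell$. By (\ref{capdepth}), we can arrange that $\mathcal M_{L_0}(\theta_0)\le1/k$ for $\theta_0=Q/L_0^a$.

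Induction with (\ref{improve}) gives $\mathcal M_{L_j}(\theta_j)\le1/k$ for $L_j=k^jL_0$ and $\theta_j=(1+\delta)^j\theta_0$. By (\ref{flow}), an interval of $L_j$ layers satisfies
\begin{equation}
\PP(\Delta>0)\le C\exp[-cL_j^{a(1+\eta)}],\qquad\eta=\frac{\ln(1+\delta)}{a\ln k}>0.
\label{rare}
\end{equation}

This implies (\ref{tail}). Suppose that $\Delta(I)=0$, let $x$ lie in a central layer of $I$, and let $y$ lie in its first layer. Since $T_I(y)\ge c$,
\[
p^-_I(x)\le CH_I(x,y)\le Ce^{(\kappa-\beta/2)L^a}\le e^{-\beta L^a/4}.
\]
Let $j^*$ be the smallest $j\ge0$ such that, for every $i\ge j$, all intervals of $L_i$ layers in $[1,2L_{i+1}]$ have $\Delta=0$. By (\ref{rare}) and a union bound,
\[
\PP(j^*>j)\le C\exp[-cL_j^{a(1+\eta)}].
\]
From any site $x$ of layer $0$, the walker jumps to layer $L_{j^*}$ at a rate at least $c\exp(-b_1L_{j^*}^a)$. Afterwards, whenever the observed position is in $[L_i,L_{i+1})$, observe the exit from the interval of $L_i$ layers centred there. At most $2k$ exits to the right are needed on each scale. If $L_0$ is large, all exits are to the right with probability at least $1/2$, and then the walker never returns to $x$. Therefore $G(x,x)\le C\exp(b_1L_{j^*}^a)$, which proves (\ref{tail}) for every site of the layer.

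Finally, we obtain the velocity from the environment seen from the walker \cite{kozlov}. Let $G(x,y)$ be the mean total time at $y$ starting from $x$, and put
\[
h_N(y)=\frac1N\sum_{l=1}^NG(-l,y)\le G(y,y).
\]
By (\ref{tail}), these variables are bounded in $L^2(\PP)$. Choose a subsequence along which they converge weakly to $h(y)$ on layer $0$, and extend $h$ to the other layers by shifting the environment. Shifting the starting sites by $n$ changes $h_N(y)$ by at most $2|n|G(y,y)/N$. So $h_N(y)$ converges weakly to $h(y)$ at every site.

On layer $0$, the mean numbers of arrivals and departures balance. Also, the net number of crossings from negative to nonnegative layers is one. Both identities are linear in $h_N$ with summable bounded coefficients, so they pass to the limit:
\[
\sum_xh(x)w(x,y)=h(y)\sum_zw(y,z),\qquad
\sum_{\bar x<0\le\bar y}[h(x)w(x,y)-h(y)w(y,x)]=1.
\]
By irreducibility and the ergodicity of the shift, $h>0$ almost surely. The first identity says that $h$, restricted to layer $0$, is an invariant density for the environment and the transverse coordinate seen from the walker. This process is ergodic. Indeed, a bounded invariant function has zero Dirichlet form, so it is unchanged by nearest-neighbour moves and is constant.

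By stationarity, the second identity gives $\EE\sum_{\bar x=0}h(x)u(x)=1$, where $u(x)=\sum_yw(x,y)(\bar y-\bar x)$ is the local drift. The martingale $\bar X_t-\int_0^tu(X_s)\,ds$ has predictable quadratic variation at most $Ct$, so it is almost surely $o(t)$. The ergodic theorem yields
\[
\lim_{t\to\infty}\frac{\bar X_t}t=\Big(\EE\sum_{\bar x=0}h(x)\Big)^{-1}\ge\Big(\EE\sum_{\bar x=0}G(x,x)\Big)^{-1}>0.
\]
This completes the proof of the theorem.

\section{Discussion}
\label{secdisc}

We have shown that Sinai scaling on a strip, obtained for bounded jumps in Refs.~\cite{juhasz,bg}, holds for jump rates with tails as heavy as $\exp(-br^a)$, for any $a>1/2$. Neither the disorder nor the long jumps have to be weak. The constant in the limit law is $\sigma^2=\lim_k\operatorname{Var}V[1,k]/k$, and (\ref{moments}) bounds its finite-size corrections.

The threshold cannot be lowered. Suppose that (\ref{upper}) and (\ref{lower}) hold with $a<1/2$, and that $\bar X_t/(\ln t)^2$ is tight as $t\to\infty$. Choose $M$ so that, for large $t$ and each $s\in[t/2,t]$, we have $|\bar X_s|\le M(\ln t)^2$ with probability at least $3/4$. Start two walkers in the same environment at distance $\lceil3M(\ln t)^2\rceil$. Let them move independently until they meet, and together afterwards. The mean time during which they have not yet met and are within distance $6M(\ln t)^2$ is at least $t/4$. But during this time they meet at a rate at least
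\[
c\exp[-C(\ln t)^{2a}]=t^{-o(1)},
\]
so that mean time is at most $t^{o(1)}$. This contradiction shows that Sinai scaling fails for $a<1/2$. The threshold thus agrees with the one predicted for the Ising chain in Ref.~\cite{juhasz2}.

In the transient phase, the walk with bounded jumps has power-law tails of the trapping times, which produce the growth $t^\mu$ \cite{juhasz,dg}. This shows that (\ref{lower}) cannot simply be dropped. When it holds, however small the amplitude of the long jumps, (\ref{tail}) replaces the power law, and every non-degenerate walk is either of Sinai type or ballistic. In contrast to Ref.~\cite{cp}, no condition excluding traps is needed, although we use independence and stronger tail bounds.

The borderline value $a=1/2$ and the environments violating (\ref{nondeg}) are not covered. The comparability of the rates with a fixed kernel is essential for Lemma \ref{lconc}, and we have not treated rates that satisfy only an upper tail bound.

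\end{document}
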